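\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\Pos}{\mathbb R_{\ge0}[t]}
\DeclareMathOperator{\diag}{diag}

\title[Rogers Moments and the Szeg\H{o} Recurrence]{Rogers Moments and the
Szeg\H{o} Recurrence:\\ A Short Proof of Hankel Total Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zeng proved that the affine moments of the continuous $q$-ultraspherical
(Rogers) measure, and the moments of all associated Jacobi tails, are
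coefficientwise Hankel-totally positive. We give a shorter proof. The Rogers
recurrence coefficients factor as $(1+\beta g_{n-1})(1-g_n)$ with
$0\le g_n\le1$. As a result, every contiguous principal minor of the Jacobi
matrix is generated by a Szeg\H{o} recurrence that contains no subtraction.
One inequality covers all parameters, all tails and the limit
$\beta\uparrow1$.

Independently, we reprove Zeng's total-positivity theorem for the
$q$-Narayana triangle by an explicit bidiagonal factorization, without
$q$-Bessel zeros.
\end{abstract}
\maketitle

\section{Introduction}
For $0<q<1$ and $-1<\beta<1$, let $\nu_{\beta,q}$ be the probability measure
on $[-1,1]$ for which the Rogers polynomials are orthogonal. Its affine
moments
\begin{equation}\label{eq:moments}
 A_n(t;\beta,q)=\int_{-1}^1(1+t+2\sqrt t\,x)^n\,d\nu_{\beta,q}(x)
\end{equation}
are polynomials in $t$. They are the shifted type~$A$ Narayana polynomials at
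$\beta=q$, and they tend to the type~$B$ polynomials $\sum_k\binom nk^2t^k$
as $\beta\uparrow1$. Zeng \cite[Theorem~2.1]{Zeng} proved that every minor of
$[A_{i+j}]_{i,j\ge0}$ has nonnegative coefficients. Our main purpose is to
simplify the proof of that theorem, which is restated in full as
Theorem~\ref{thm:main}. The type~$B$ case is due to Wang--Zhu~\cite{WangZhu}
and, independently, to Sokal. Li, Li, Yang and Zhang~\cite{LLYZ} reproved that
case with a signed planar network and an involution.

\paragraph{Hankel positivity.}
A standard production-matrix argument reduces the theorem to the positivity of
the contiguous principal minors, or continuants, of a Jacobi matrix. We keep
this reduction. The difficulty lies in the continuants, because their
three-term recurrence contains a minus sign.

In~\cite{Zeng}, the leading continuants are evaluated from the explicit
Laurent expansion of the Rogers polynomials. The others are reached by a
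comparison lemma, which rests on a matching expansion, a telescoping identity
and an induction over boxes of weights. That lemma needs a nonincreasing
majorant, so the ranges $\beta\le q$ and $\beta>q$ are treated separately, and
monotonicity is verified in the second. The companion
paper~\cite{ZengClassical} follows the same route for the Gegenbauer measure.
Here all of these steps are replaced by Lemma~\ref{lem:szego}, which removes
the minus sign from the recurrence, and by the
factorization~\eqref{eq:factor}. No continuant is evaluated. The only fact we
use about the Rogers polynomials is their three-term recurrence.

\paragraph{The $q$-Narayana triangle.}
The other principal positivity result of~\cite{Zeng}, Theorem~12.1 there,
concerns the lower-triangular matrix with entries
\begin{equation}\label{eq:kernel}
 K_{n,k}^{(\theta)}(q)=q^{k(k-1)}\qbinom nk
 \frac{(q^{\theta+1};q)_n}{(q^{\theta+1};q)_k(q^{\theta+1};q)_{n-k}},
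 \qquad 0\le k\le n,\quad\theta>-1.
\end{equation}
It is a $q$-analogue of a theorem of Wang and Yang~\cite{WangYang}; see
Mao--Shi~\cite{MaoShi} for an extension of the latter to Hoggatt triangles.
Zeng's proof uses the reality of the zeros of a Jackson $q$-Bessel function,
its Hadamard product and the Edrei--Schoenberg theorem. We show that one
contiguous relation suffices.

The next subsection contains the two general tools, and
Section~\ref{sec:main} deduces the Hankel theorem from them.
Section~\ref{sec:triangle} treats the triangle and is not needed for the
Hankel theorem.

We fix $0<q<1$ and write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and
$\qbinom nk=(q;q)_n/\bigl((q;q)_k(q;q)_{n-k}\bigr)$. Matrix indices start at
$0$. A matrix is \emph{totally positive} (TP) if all its minors lie in $\Pos$.
For a real matrix this means that all minors are nonnegative. A sequence
$(a_n)$ is \emph{coefficientwise Hankel-totally positive} if $[a_{i+j}]$ is
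TP.

\subsection{A subtraction-free recurrence for continuants}
Given real weights $b=(b_n)_{n\ge1}$, put
\[
 J_b=\begin{pmatrix}
 1+t&1&&\\ tb_1&1+t&1&\\ &tb_2&1+t&\ddots\\ &&\ddots&\ddots
 \end{pmatrix}.
\]
The \emph{moments} of $J_b$ are the polynomials $(J_b^n)_{00}$. Its $\ell$th
\emph{associated tail}, for $\ell\ge0$, is the matrix of the same form with
weights $(b_{\ell+n})_{n\ge1}$.

The proof of the following lemma combines two classical ideas. Its first step
is Wall's comparison argument for chain sequences
\cite[Chapter~III]{Chihara}. Its second step is the Delsarte--Genin
correspondence between symmetric three-term recurrences and Szeg\H{o}'s
recurrence on the unit circle \cite{DG}; see also \cite[Section~4]{DVZ}.
Positivity of these continuants amounts to positivity of a Chebyshev
expansion, a question studied for example in \cite{Szwarc,Guyker}.
Xu~\cite{Xu} recently used the Delsarte--Genin correspondence for such a
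question about a different family. No result from these sources is assumed
below.

\begin{lemma}[Szeg\H{o} splitting]\label{lem:szego}
Suppose that there are $g_0,g_1,\ldots\in[0,1]$ with
\begin{equation}\label{eq:chain}
 0\le b_n\le(1+g_{n-1})(1-g_n)\qquad(n\ge1).
\end{equation}
Then every contiguous principal minor of $J_b$ lies in $\Pos$.
\end{lemma}
\begin{proof}
The hypothesis passes to tails by shifting $g$. It therefore suffices to treat
the leading principal minors, which satisfy
\[
 C_0=1,\qquad C_1=1+t,\qquad C_{n+1}=(1+t)C_n-tb_nC_{n-1}.
\]
Define real numbers $h_n$ by $h_0=1$ and $b_n=(1+h_{n-1})(1-h_n)$. We have
$h_0\ge g_0$. If $h_{n-1}\ge g_{n-1}$, then $h_n$ is well defined and
\eqref{eq:chain} gives $1-h_n\le1-g_n$. Hence $h_n\ge g_n\ge0$ for all $n$.
Consequently the polynomials
\begin{equation}\label{eq:szego}
 u_0=v_0=1,\qquad u_n=u_{n-1}+h_ntv_{n-1},\qquad v_n=h_nu_{n-1}+tv_{n-1}
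\end{equation}
lie in $\Pos$. It remains to check that
\[
 u_n+v_n=(1+h_n)C_n,\qquad u_n+tv_n=C_{n+1}.
\]
Both identities hold for $n=0$. If they hold for $n-1$, then
\begin{align*}
 u_n+v_n&=(1+h_n)(u_{n-1}+tv_{n-1})=(1+h_n)C_n,\\
 u_n+tv_n&=(1+t)(u_{n-1}+tv_{n-1})-t(1-h_n)(u_{n-1}+v_{n-1})\\
 &=(1+t)C_n-tb_nC_{n-1}=C_{n+1}.\qedhere
\end{align*}
\end{proof}

The passage from continuants to Hankel minors is well known; see
Chen--Liang--Wang~\cite{CLW} and P\'etr\'eolle--Sokal--Zhu~\cite{PSZ}. We
include a proof so that the argument is complete.

\begin{proposition}\label{prop:transfer}
Let $J$ be a tridiagonal matrix whose entries and contiguous principal minors
lie in $\Pos$. Then $J$, the matrix $O(J)=[(J^n)_{0k}]_{n,k\ge0}$ and the
Hankel matrix $[(J^{i+j})_{00}]_{i,j\ge0}$ are TP.
\end{proposition}
\begin{proof}
Take a minor of $J$ with rows $i_1<\cdots<i_m$ and columns $j_1<\cdots<j_m$,
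where $m\ge2$. If $i_{a+1}>j_a+1$ or $j_{a+1}>i_a+1$ for some $a<m$, the
submatrix is block triangular and the minor is a product of two smaller ones.
Otherwise $i_{a+1}\le j_a+1\le j_{a+1}\le i_a+1\le i_{a+1}$ for all $a<m$, so
the minor is contiguous and principal. By induction on $m$, $J$ is TP.

Row $0$ of $O=O(J)$ is $(1,0,0,\ldots)$, and row $n+1$ is row $n$ times $J$.
Consider a minor $\det O_{I,K}$, and induct on $\sum_{i\in I}(i+1)$, the empty
minor being $1$. If $0\in I$, the minor is zero or equals a minor with row set
$I\setminus\{0\}$. If $0\notin I$, Cauchy--Binet gives the finite sum
$\det O_{I,K}=\sum_L\det O_{I-1,L}\det J_{L,K}$. Thus $O(J)$ is TP.

The same holds for $O(J^{\mathsf T})$. The Hankel matrix equals
$O(J)\,O(J^{\mathsf T})^{\mathsf T}$, so it is TP by Cauchy--Binet.
\end{proof}

\section{Hankel total positivity of the Rogers moments}\label{sec:main}
\begin{theorem}[Zeng]\label{thm:main}
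Let $0<q<1$ and $-1<\beta<1$. Then $\bigl(A_n(t;\beta,q)\bigr)_{n\ge0}$ and
the moment sequence of each associated tail of its Jacobi matrix are
coefficientwise Hankel-totally positive. So are the limits of these sequences
as $\beta\uparrow1$.
\end{theorem}

We first identify the Jacobi matrix. With $x=\cos\phi$, the measure
$\nu_{\beta,q}$ is proportional to
$|(e^{2i\phi};q)_\infty/(\beta e^{2i\phi};q)_\infty|^2\,d\phi$ on $[0,\pi]$.
Its monic orthogonal polynomials in $y=2x$ satisfy $p_0=1$, $p_1=y$ and
\begin{equation}\label{eq:r}
 yp_n=p_{n+1}+r_np_{n-1},\qquad
 r_n=\frac{1-\beta^2q^{n-1}}{1-\beta q^{n-1}}\cdot\frac{1-q^n}{1-\beta q^n}
 \qquad(n\ge1);
\end{equation}
see \cite[Section~14.10.1]{KLS}. For $t>0$, the polynomials
$Q_k=t^{k/2}p_k(2x)$ therefore satisfy
$(1+t+2\sqrt t\,x)Q_k=\sum_l(J_r)_{kl}Q_l$. Iterating from $Q_0=1$ gives
$(1+t+2\sqrt t\,x)^n=\sum_k(J_r^n)_{0k}Q_k$. Only the term $k=0$ survives
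integration, so
\[
 A_n(t;\beta,q)=(J_r^n)_{00}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g_0=1$ and $g_n=(1-\beta)q^n/(1-\beta q^n)\in[0,1]$ for $n\ge1$. The two
factors of $r_n$ in \eqref{eq:r} are $1+\beta g_{n-1}$ and $1-g_n$. Since
$|\beta|\le1$,
\begin{equation}\label{eq:factor}
 0\le r_n=(1+\beta g_{n-1})(1-g_n)\le(1+g_{n-1})(1-g_n).
\end{equation}
Each $g_n$ is continuous at $\beta=1$, so \eqref{eq:factor} also holds for the
limiting weights $r=(2,1,1,\ldots)$, which generate the limiting moments. By
Lemma~\ref{lem:szego}, all contiguous principal minors of $J_r$, and hence of
its tails, lie in $\Pos$. Proposition~\ref{prop:transfer} completes the proof.
\end{proof}

\subsection{Gegenbauer moments and smaller weights}
The same inequality yields the classical theorem
\cite[Theorem~3.2]{ZengClassical} and the stability statement
\cite[Corollary~2.5]{Zeng}.

\begin{corollary}
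The moments of $J_b$ and of its tails are coefficientwise Hankel-totally
positive in each of the following cases:
\begin{enumerate}
\item $0\le b_n\le r_n$ for all $n$, where $r_n$ is given by \eqref{eq:r} for
some $-1<\beta<1$;
\item $b$ is the Gegenbauer sequence with parameter $\theta\ge0$, that is,
\[
 b_1=\frac2{1+\theta},\qquad
 b_n=\frac{n(n+2\theta-1)}{(n+\theta-1)(n+\theta)}\quad(n\ge2).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case \eqref{eq:chain} follows from \eqref{eq:factor}. In the
second case $b_n=(1+g_{n-1})(1-g_n)$ with $g_0=1$ and $g_n=\theta/(n+\theta)$
for $n\ge1$. Now use Lemma~\ref{lem:szego} and
Proposition~\ref{prop:transfer}.
\end{proof}

\begin{remark}[A positive formula]
Unfolding \eqref{eq:szego} gives, for $n\ge1$,
\[
 C_n=\sum_{\sigma\in\{0,1\}^n}t^{\sigma_1+\cdots+\sigma_n}
 \prod_{i:\ \sigma_i\ne\sigma_{i+1}}h_i.
\]
The words ending in $0$ contribute $u_{n-1}$, and those ending in $1$
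contribute $tv_{n-1}$. Thus each continuant is the partition function of an
Ising chain. In type~$A$ one has $h_i=1/(i+1)$. In type~$B$ one has $h_i=0$
for $i\ge1$, and $C_n=1+t^n$.
\end{remark}

\section{A bidiagonal factorization of the
\texorpdfstring{$q$}{q}-Narayana triangle}\label{sec:triangle}

\begin{theorem}[Zeng]\label{thm:triangle}
If $0<q<1$ and $\theta>-1$, then the triangle
$[K_{n,k}^{(\theta)}(q)]_{n,k\ge0}$ is TP.
\end{theorem}

For $0\le c<1$, put $w_n(c)=1/\bigl((q;q)_n(c;q)_n\bigr)$ for $n\ge0$ and
$w_n(c)=0$ for $n<0$. For every integer $n$,
\begin{equation}\label{eq:heine}
 w_n(c)=w_n(cq)+\lambda(c)\,w_{n-1}(cq^2),\qquad
 \lambda(c)=\frac{c}{(1-c)(1-cq)}\ge0.
\end{equation}
This is trivial for $n\le0$, while for $n\ge1$
\[
 w_n(c)-w_n(cq)=\frac{(1-cq^n)-(1-c)}{(q;q)_n(c;q)_{n+1}}
 =\frac{c}{(q;q)_{n-1}(c;q)_{n+1}}.
\]
Identity \eqref{eq:heine} is a case of Heine's contiguous relation, used in
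\cite[Section~10]{Zeng} to obtain a continued fraction. We read it as a row
operation instead. The reduction to a Toeplitz matrix that opens the proof is
the one in \cite{WangYang,Zeng}.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Let $c=q^{\theta+1}$. By \eqref{eq:kernel},
$K_{n,k}^{(\theta)}(q)=w_n(c)^{-1}\,w_{n-k}(c)\,q^{k(k-1)}w_k(c)$. It thus
suffices to prove that $T(c)=[w_{n-k}(c)]_{n,k\ge0}$ is TP.

Up to positive row and column factors, $T(0)$ is the Gaussian triangle
$G=\bigl[\qbinom nk\bigr]$. The rule
$\qbinom{n+1}k=\qbinom n{k-1}+q^k\qbinom nk$ says that $G=O(J)$, where $J$ is
upper bidiagonal with diagonal $1,q,q^2,\ldots$ and superdiagonal
$1,1,\ldots$. Hence $T(0)$ is TP by Proposition~\ref{prop:transfer}.

For $j\ge0$, define the lower unitriangular matrix
\[
 M_j=\bigl[w_{n-k}\bigl(cq^{\max(j-n,0)}\bigr)\bigr]_{n,k\ge0}.
\]
Then $M_0=T(c)$, and $M_j\to T(0)$ entrywise. The matrices $M_j$ and $M_{j+1}$
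agree in row $0$ and in the rows $n>j$. For $1\le n\le j$, identity
\eqref{eq:heine} with $cq^{j-n}$ in place of $c$ reads
\[
 (M_j)_{n,k}=(M_{j+1})_{n,k}+\lambda(cq^{j-n})\,(M_{j+1})_{n-1,k}.
\]
Writing $E_{n,k}$ for the matrix units, we obtain
\[
 M_j=B_jM_{j+1},\qquad B_j=I+\sum_{n=1}^j\lambda(cq^{j-n})E_{n,n-1}.
\]
Each $B_j$ is nonnegative and bidiagonal, hence TP. Each entry of
$T(c)M_j^{-1}$ is a fixed polynomial in finitely many entries of $M_j$.
Therefore the TP matrices $B_0\cdots B_{j-1}=T(c)M_j^{-1}$ converge entrywise
to $T(c)T(0)^{-1}$. This limit is TP, and so is
\begin{equation}\label{eq:product}
 T(c)=(B_0B_1B_2\cdots)\,T(0).\qedhere
\end{equation}
\end{proof}

\begin{remark}[A network with elementary weights]
A product of bidiagonal matrices is the path matrix of a planar network, and
$G$ has its usual lattice-path network; see Brenti~\cite{Brenti}. Thus
\eqref{eq:product} gives an infinite planar network for the triangle whose
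weights are explicit nonnegative rational functions of $q$ and $q^\theta$.
Question~(3) of \cite[Section~13]{Zeng} asks for a network with such weights.
The network constructed there is also infinite, and its weights involve
$q$-Bessel zeros.
\end{remark}

\section{Remaining questions}
Two problems are not settled by these arguments.
\begin{enumerate}
\item For which weights $b$ is $J_b$ totally positive? Neither
Lemma~\ref{lem:szego} nor the comparison lemma \cite[Lemma~1.1]{Zeng} contains
the other. The periodic sequence $b=(\frac32,\frac12,\frac32,\frac12,\ldots)$
satisfies \eqref{eq:chain} with $g=(\frac12,0,\frac12,0,\ldots)$, but every
nonincreasing majorant $a$ has $[t]C_4=4-a_1-a_2-a_3<0$. Conversely, the
comparison lemma covers $b=(\frac32,\frac32,0,0,\ldots)$, for which
$h_2=-\frac15$, so that \eqref{eq:chain} cannot hold.

\item Zeng conjectures that for $\theta=0,1$ the minors of the triangle
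\eqref{eq:kernel} have nonnegative coefficients in $q$. The
factorization~\eqref{eq:product} does not prove this, because the row factors
$(q;q)_n(q^{\theta+1};q)_n$ have coefficients of both signs. Can these factors
be absorbed into the network?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Brenti} F. Brenti, Combinatorics and total positivity,
\emph{J. Combin. Theory Ser. A} 71 (1995), 175--218.

\bibitem{CLW} X. Chen, H. Liang and Y. Wang, Total positivity of recursive
matrices, \emph{Linear Algebra Appl.} 471 (2015), 383--393.

\bibitem{Chihara} T. S. Chihara, \emph{An Introduction to Orthogonal
Polynomials}, Gordon and Breach, 1978.

\bibitem{DG} P. Delsarte and Y. Genin, The split Levinson algorithm,
\emph{IEEE Trans. Acoust. Speech Signal Process.} 34 (1986), 470--478.

\bibitem{DVZ} M. Derevyagin, L. Vinet and A. Zhedanov, CMV matrices and little
and big $-1$ Jacobi polynomials, arXiv:1108.3535.

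\bibitem{Guyker} J. Guyker, An inequality for Chebyshev connection
coefficients, \emph{J. Inequal. Pure Appl. Math.} 7 (2006), no.~2, Article~67.

\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw,
\emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues},
Springer, 2010.

\bibitem{LLYZ} E. Y. H. Li, G. M. X. Li, A. L. B. Yang and C. X. T. Zhang,
A planar network proof for Hankel total positivity of type $B$ Narayana
polynomials, arXiv:2107.10608.

\bibitem{MaoShi} J. Mao and W. Shi, The analytic properties of Hoggatt
triangles, arXiv:2607.01582.

\bibitem{PSZ} M. P\'etr\'eolle, A. D. Sokal and B.-X. Zhu, Lattice paths and
branched continued fractions: an infinite sequence of generalizations of the
Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise
Hankel-total positivity, \emph{Mem. Amer. Math. Soc.} 291 (2023), no.~1450.

\bibitem{Szwarc} R. Szwarc, Connection coefficients of orthogonal polynomials,
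\emph{Canad. Math. Bull.} 35 (1992), 548--556.

\bibitem{WangYang} Y. Wang and A. L. B. Yang, Total positivity of Narayana
matrices, \emph{Discrete Math.} 341 (2018), 1264--1269.

\bibitem{WangZhu} Y. Wang and B.-X. Zhu, Log-convex and Stieltjes moment
sequences, \emph{Adv. in Appl. Math.} 81 (2016), 115--127.

\bibitem{Xu} S. Xu, Positivity and asymptotics for Chenevier's orthogonal
polynomials, arXiv:2609.10328.

\bibitem{ZengClassical} J. Zeng, Continuous Narayana interpolations: Hankel
total positivity and log-convexity preservation, arXiv:2610.19548.

\bibitem{Zeng} J. Zeng, Two $q$-deformations of Narayana polynomials: Rogers
moments, Hankel positivity, and $q$-Narayana kernels, arXiv:2610.28691,
revised version of 13 November 2026.
\end{thebibliography}
\end{document}
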